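\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\word}[1]{\emph{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\seq}{\subseteq}
\newcommand{\les}{\preccurlyeq}
\newcommand{\df}{\coloneqq}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator*{\hocolim}{hocolim}

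\title[{\L}ukasiewicz unification in $n$ variables, problem by problem]{The unification type of every problem in the $n$-variable fragment of {\L}ukasiewicz logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the unification problems of the fragment of {\L}ukasiewicz logic with $n\geq2$ variables. A solvable problem is unitary or finitary if the exact components of its rational polyhedron are all contractible, and it is nullary otherwise. Nullarity holds however many variables the problem has, so a bound $n\geq2$ on the variables in the solutions never improves the type of any problem. A bound can make the type worse. If the components are contractible and their largest dimension is $d$, the problem is nullary for $2\leq n<d$, and unitary or finitary for $n\geq2d+4$. The last bound is optimal up to an additive constant. The nullarity of the $n$-variable fragment, due to M.~Abbadini and L.~Spada, is the case of a single polyhedron, the boundary of the square.
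\end{abstract}

\maketitle

\section{Introduction}\label{s:introduction}

To unify a finite set of equations modulo an equational theory is to find a substitution under which they all become consequences of the theory. Solutions can be instantiated to give further solutions, so one looks for the most general ones. The \emph{unification type} of a problem records whether these account for all solutions and, if they do, how many are needed \cite{BS}. In propositional logic, finite sets of most general solutions are a standard route to admissible rules \cite{Ghi99}.

For the infinite-valued logic of {\L}ukasiewicz such sets need not exist. Marra and Spada \cite{MS} showed that the problem
\begin{equation}\label{eq:square}
x_1\lor x_2\lor\lnot x_1\lor\lnot x_2\approx1
\end{equation}
is \emph{nullary}: some of its solutions lie below no maximal one. Geometrically, \eqref{eq:square} is the boundary of the unit square, and solutions become more general as they wind further around it. The solutions in \cite{MS} use more and more variables, and Marra and Spada conjectured that the type remains nullary when this number is bounded. After a partial result by Abbadini, Di Stefano and Spada \cite{ADS}, the conjecture was proved by Abbadini and Spada \cite{AS}, who showed that \eqref{eq:square} is nullary in $n$ variables for every $n\geq2$.

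These theorems describe the worst case, and they all rest on the one problem \eqref{eq:square}. They do not say which problems are nullary in $n$ variables, or whether there is some other problem for which the bound helps. The methods of \cite{ADS,AS} use the fact that the polyhedron is a circle, both to construct more general solutions and to measure their generality.

A problem in $m$ variables determines a rational polyhedron in $[0,1]^m$. Take the union of those simplices of a rational triangulation whose affine span contains an integer point. The connected components of this union that contain an integer point are the \emph{exact components} of the problem. They go back to Je\v{r}\'abek's work on admissible rules \cite{Jer}; see Section~\ref{s:polyhedra}. We prove the following.

\begin{mtheorem}[Main Result]
Consider a solvable unification problem of {\L}ukasiewicz logic in $m$ variables. Let $P_1,\dots,P_r$ be its exact components and let $d$ be their largest dimension. Allow at most $n\geq2$ variables in the solutions.
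\begin{enumerate}
\item If some $P_i$ is not contractible, or if $n<d$, the problem is nullary.
\item If every $P_i$ is contractible and $n\geq m$, there are exactly $r$ maximal unifiers up to equivalence, and every unifier is an instance of one of them.
\item If every $P_i$ is contractible and $n\geq2d+4$, the problem is unitary or finitary.
\end{enumerate}
\end{mtheorem}

In the $n$-variable fragment we have $m\leq n$, so (1) and (2) give the type of every problem. Moreover, no problem has a better type in $n\geq2$ variables than it has without a bound (Corollary~\ref{c:never-better}). The table lists all the cases.
\begin{center}\small
\begin{tabular}{|l|ccc|}
\hline
& some $P_i$ not & all contractible, & all contractible,\\
& contractible & $r=1$ & $r>1$\\
\hline
$n<d$ & nullary & nullary & nullary\\
$d\leq n<\min\{m,2d+4\}$ & nullary & $*$ & $*$\\
$2d+4\leq n<m$ & nullary & unitary or finitary & finitary\\
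$n\geq m$ & nullary & unitary & finitary\\
\hline
\end{tabular}
\end{center}\medskip

We do not have a complete classification in the two cells marked $*$. There the type is tied to the embeddability of the components in $\R^n$ (Remark~\ref{r:embedding}), and it also depends on their arithmetic (Example~\ref{e:interval}). For every $d\geq2$ there is a contractible example with $m=2d$ that is nullary for $2\leq n<2d$ (Example~\ref{e:triods}). Hence the bound in (2) is sharp, and the one in (3) is sharp up to an additive constant. The case $n=1$ is not considered here.

The proof is organised as follows. Sections~\ref{s:unification} and~\ref{s:polyhedra} translate unifiers into piecewise affine maps $\theta\colon[0,1]^n\to P$ with integer coefficients. In Section~\ref{s:shear} we show that, if $\theta$ has an infinite fibre, one can free a region of the cube in which $\theta$ may be changed without loss of generality. The idea of making room in this way comes from the squeezing lemma of \cite{AS}, which treats real-valued maps that are not constant on the boundary. Our construction is different and needs neither assumption. It follows that, if such a $\theta$ is maximal, then \emph{every} continuous map $[0,1]^n\to P$ lifts approximately through $\theta$.

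Section~\ref{s:loops} contains the central step: this lifting property forces $P$ to be contractible. We lift small perturbations of $\theta$ through $\theta$ itself. This exhibits the loop space of $P$ as a direct limit of copies of one fibre of $\theta$, and so the loop space has finite-dimensional homology. Unifiers with finite fibres are handled in Section~\ref{s:finite-fibres}, and finite covering sets are constructed in Section~\ref{s:finite}. Section~\ref{s:classification} contains the proof of the Main Result and the examples.

\section{Unification}\label{s:unification}

We use the terminology of \cite[Section~2]{AS}. Let $E$ be an equational theory. A \word{unification problem} in $m$ variables consists of a set $X$ of $m$ variables and a finite set of equations between terms over $X$. A \word{unifier in $n$ variables} assigns to each element of $X$ a term over a set of at most $n$ variables, in such a way that the equations become consequences of $E$. The problem is \word{solvable} if it has a unifier. We write $\tau\les\sigma$, and call $\sigma$ \word{more general} than $\tau$, if modulo $E$ the unifier $\tau$ arises from $\sigma$ by a further substitution. Unifiers that are more general than each other are \word{equivalent}, and maximal elements are counted up to equivalence.

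A subset of a preordered set \word{covers} it if every element lies below a member of the subset. A non-empty preordered set is \word{nullary} if its maximal elements do not cover it. Otherwise it is \word{unitary}, \word{finitary} or \word{infinitary}, according as it has one, finitely many but more than one, or infinitely many maximal elements. From best to worst, the types are ordered as unitary, finitary, infinitary, nullary. Note that a preordered set is unitary or finitary exactly when some finite subset covers it.

The \word{type of a problem in $n$ variables} is the type of the preordered set of its unifiers in $n$ variables. Its \word{unrestricted type} is obtained by allowing any finite number of variables. From now on $E$ is the theory of MV-algebras, the algebraic semantics of {\L}ukasiewicz logic. Since $E$ has constants, adding unused variables to a unifier gives an equivalent unifier.

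\section{Rational polyhedra and exact components}\label{s:polyhedra}

We write $I\df[0,1]$ and use the maximum norm $|\cdot|$ on $\R^n$. A \word{rational polytope} is the convex hull of finitely many rational points, and a \word{rational polyhedron} is a finite union of rational polytopes. A \word{$\Z$-map} is a continuous map that agrees, at each point of its domain, with one of finitely many affine maps with integer coefficients. A \word{$\Z$-homeomorphism} is a bijective $\Z$-map whose inverse is a $\Z$-map.

For a rational polyhedron $B$, let $U_n(B)$ be the set of $\Z$-maps $I^n\to B$, preordered by
\[
\tau\les\theta\iff\tau=\theta\alpha\text{ for some $\Z$-map }\alpha\colon I^n\to I^n.
\]
The solutions in $[0,1]$ of a problem in $m$ variables form a rational polyhedron $B\seq I^m$, and every such polyhedron arises from a problem. The unifiers in $n$ variables, taken up to equivalence, form a partially ordered set isomorphic to the one induced by $U_n(B)$. This is \cite[Sections~2 and~3]{AS}, which builds on Ghilardi's algebraic approach \cite{Ghi97} and on the duality of \cite{MS}. Unrestricted unifiers correspond in the same way to $\Z$-maps from cubes of all dimensions.

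The \word{denominator} $\den(x)$ of $x\in\Q^n$ is the least common denominator of its coordinates, and $\widetilde x\df\den(x)(x,1)\in\Z^{n+1}$. A rational simplex is \word{regular} if the vectors $\widetilde v$, for $v$ a vertex, are part of a basis of $\Z^{n+1}$. The next facts are standard; see \cite[Chapters~2 and~3]{Mun} and \cite[Section~3]{AS}.

\begin{lemma}\label{l:standard}
Let $K$ be a rational polyhedron.
\begin{enumerate}
\item Given finitely many rational polyhedra in $K$ and $\Z$-maps on them, $K$ has arbitrarily fine triangulations by regular simplices in which these polyhedra are subcomplexes and these maps are affine on simplices.
\item Given a triangulation of $K$ by regular simplices, assign to each vertex $v$ a rational point whose denominator divides $\den(v)$. The extension that is affine on simplices is a $\Z$-map. In particular, a $\Z$-map from a rational subpolyhedron to $\R^k$ extends to $K$.
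\item If $x$ is rational and $\eta$ is a $\Z$-map, then $\den(\eta(x))$ divides $\den(x)$. Every rational point whose denominator divides $\den(x)$ is the image of $x$ under an affine map with integer coefficients.
\end{enumerate}
\end{lemma}

Following \cite{Jer}, a rational polytope is \word{anchored} if its affine span contains an integer point.

\begin{definition}
A rational polyhedron is \word{exact} if it is connected, contains an integer point and is a finite union of anchored polytopes. Let $B\seq I^m$ be a rational polyhedron and let $B'$ be the union of all anchored polytopes contained in $B$. The \word{exact components} of $B$ are the connected components of $B'$ that contain an integer point.
\end{definition}

\begin{lemma}\label{l:components}
A rational polyhedron $B\seq I^m$ has finitely many exact components $P_1,\dots,P_r$, and they are exact polyhedra. The set $U_n(B)$ is the disjoint union of the non-empty sets $U_n(P_i)$, and elements of different ones are incomparable.
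\end{lemma}
\begin{proof}
Fix a rational triangulation of $B$. An anchored polytope $C\seq B$ is covered by the simplices $S$ with $\dim(C\cap S)=\dim C$. The affine span of such an $S$ contains $C$, so $S$ is anchored. Thus $B'$ is the union of the anchored simplices, which gives the first assertion.

The image of an $n$-simplex of $\R^n$ under an affine map with integer coefficients has an integer point in its affine span. So the image of any $\tau\in U_n(B)$ is a connected subset of $B'$. It contains the integer point $\tau(0)$, and hence lies in exactly one $P_i$. If $\tau\les\theta$, the image of $\tau$ lies in that of $\theta$. Finally, $U_n(P_i)$ contains a constant map.
\end{proof}

We use Cabrer's description of projective MV-algebras, whose collapsible case is due to Cabrer and Mundici \cite{CM}. It is stated in \cite{Cab14} for polyhedra with a ``strongly regular'' triangulation. These are the finite unions of anchored polytopes \cite[Theorem~4.17]{Cab15}.

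\begin{theorem}[{\cite[Section~4]{Cab14}}]\label{t:cabrer}
If $P\seq I^m$ is exact and contractible, there is a $\Z$-map $I^m\to P$ that is the identity on $P$.
\end{theorem}

The next two lemmas say that $\Z$-maps can imitate continuous maps, away from the points of small denominator. Recall that a bounded set contains only finitely many points with denominator below a given bound.

\begin{lemma}\label{l:approx}
Let $A\seq K$ be rational polyhedra such that all rational points of $K\setminus A$ have denominator at least $D$. Let $f\colon K\to\R^k$ be continuous and a $\Z$-map on $A$. For every $\eps>0$ there is a $\Z$-map $g\colon K\to\R^k$ with $g=f$ on $A$ and $|g-f|<\eps+1/D$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{l:standard}(1) to $A$ and $f|_A$, with simplices so small that $f$ varies by less than $\eps$ on each. At a vertex $v\in A$ put $g(v)\df f(v)$. At any other vertex, round the coordinates of $f(v)$ to multiples of $1/\den(v)$. Extend by Lemma~\ref{l:standard}(2).
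\end{proof}

\begin{lemma}\label{l:approx-P}
Let $P\seq I^m$ be exact and $\eps>0$. There is an integer $D=D(P,\eps)$ with the following property. If $A\seq K$ and $f$ are as in Lemma~\ref{l:approx} and $f(K)\seq P$, then there is a $\Z$-map $g\colon K\to P$, homotopic to $f$ in $P$ relative to $A$, with $|g-f|<\eps$.
\end{lemma}
\begin{proof}
The polyhedron $(I^m\times\{0\})\cup(P\times I)$ is exact and contractible. Let $\pi$ be the retraction of $I^{m+1}$ onto it given by Theorem~\ref{t:cabrer}. For $x\in\R^m$, let $\bar x\in I^m$ be obtained by truncating the coordinates, and let $\rho(x)$ consist of the first $m$ coordinates of $\pi(\bar x,1)$. Then $\rho$ is a $\Z$-map and is the identity on $P$. For $x$ near $P$ the last coordinate of $\pi(\bar x,1)$ is positive, so $\rho(x)\in P$.

If $D$ is large, Lemma~\ref{l:approx} gives $g_0$ so close to $f$ that the maps $\rho((1-t)f+tg_0)$, for $t\in I$, take values in $P$ and are within $\eps$ of $f$. Put $g\df\rho g_0$.
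\end{proof}

\section{Shearing lemma}\label{s:shear}

Call $\theta\in U_n(P)$ \word{degenerate} if it has an infinite fibre. Equivalently, $\theta$ is affine and not injective on some $n$-simplex $S$. If $n>\dim P$, every unifier is degenerate.

Inside $S$ we may move points in some direction without changing $\theta$. Consider a thin column in that direction, running from the boundary of the cube to $S$. We push the column towards $S$ by a shear, which can be undone, and let the displacement die out inside $S$, where it need not be undone. This leaves an empty region at the foot of the column.

\begin{lemma}[Shearing lemma]\label{l:shear}
Let $n\geq2$ and let $\theta\in U_n(P)$ be degenerate. There are $\theta'\in U_n(P)$ and a non-surjective $\Z$-map $\alpha\colon I^n\to I^n$ such that $\theta=\theta'\alpha$.
\end{lemma}
\begin{proof}
Extend $\theta$ to a $\Z$-map $\R^n\to P$ by truncating coordinates. The kernel of the linear part of $\theta|_S$ contains a primitive integer vector. After a change of coordinates in $\mathrm{GL}_n(\Z)$, we may write points as $(z,t)\in\R^{n-1}\times\R$ and assume that $\theta$ does not depend on $t$ in $S$. The cube becomes a convex polytope $C$.

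Choose a cube $Z\seq\R^{n-1}$, a rational $t_0$ and $\eta>0$ such that
\[
Z\times[t_0-3\eta,t_0+\eta]\seq S.
\]
There is a $\Z$-map $b\colon\R^{n-1}\to[0,\eta]$ that vanishes outside $Z$ but not everywhere. Indeed, every interval contains fractions $p/q<p'/q'$ with $p'q-pq'=1$ and $q+q'$ arbitrarily large. The function $\max\{0,\min\{qx-p,p'-q'x\}\}$ vanishes outside $[p/q,p'/q']$ and has maximum $1/(q+q')$. Let $b$ be the minimum of such functions, one for each of the $n-1\geq1$ coordinates. Define $\Z$-maps
\begin{gather*}
h(z,t)\df\max\{0,\min\{b(z),\den(t_0)(t_0-t)\}\},\\
\alpha(z,t)\df(z,t+h(z,t)),\qquad\beta(z,t)\df(z,t-h(z,t)).
\end{gather*}
Note that $h(z,t)=b(z)$ for $t\leq t_0-\eta$, and $h(z,t)=0$ for $t\geq t_0$.

We claim that $\theta\beta\alpha=\theta$. If $z\notin Z$, or $t\geq t_0$, or $t\leq t_0-2\eta$, then $\beta\alpha(z,t)=(z,t)$. In the remaining case $\beta\alpha(z,t)=(z,t')$ with $|t'-t|\leq\eta$. Both points then lie in $S$, so $\theta$ has the same value at them.

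Let $(z,t)\in C$ and $h(z,t)>0$. Then $\alpha(z,t)$ lies between $(z,t)$ and $(z,t_0+\eta)\in C$. Hence $\alpha(C)\seq C$. Finally, take $z$ with $b(z)>0$ and let $t$ be least with $(z,t)\in C$. The map $\alpha$ preserves $z$, never decreases the last coordinate, and moves $(z,t)$. So $(z,t)\notin\alpha(C)$. Put $\theta'\df\theta\beta|_C$.
\end{proof}

\begin{definition}
A continuous map $\theta\colon I^n\to P$ is \word{absorbing} if, for every continuous $f\colon I^n\to P$ and every $\eps>0$, there is a continuous $g\colon I^n\to I^n$ with $|\theta g-f|<\eps$.
\end{definition}

\begin{theorem}\label{t:absorbing}
Let $n\geq2$ and let $P\seq I^m$ be exact. Every degenerate maximal element of $U_n(P)$ is absorbing.
\end{theorem}
\begin{proof}
Let $\theta$ be such an element, write $\theta=\theta'\alpha$ as in Lemma~\ref{l:shear}, and fix $f$ and $\eps$. Choose a rational cube $Q$ in the interior of $I^n$ that misses $\alpha(I^n)$ and all points of denominator less than $D(P,\eps)$. Let $e$ be an affine homeomorphism from $I^n$ onto a smaller concentric cube $Q'$.

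The maps $\theta'|_{\partial Q}$ and $fe^{-1}|_{\partial Q'}$ are null-homotopic, and $P$ is path-connected. So there is a continuous map $I^n\to P$ that equals $\theta'$ outside the interior of $Q$ and equals $fe^{-1}$ on $Q'$. By Lemma~\ref{l:approx-P} there is $\theta''\in U_n(P)$ that agrees with $\theta'$ outside $Q$ and satisfies $|\theta''e-f|<\eps$. We still have $\theta=\theta''\alpha$. By maximality, $\theta''=\theta\gamma$ for some $\gamma$. Take $g\df\gamma e$.
\end{proof}

\section{Loop spaces and absorbing maps}\label{s:loops}

This section is purely topological. We write $\Omega P$ for the loop space of $P$. The first lemma is classical; see \cite{Serre}.

\begin{lemma}\label{l:serre}
Let $P$ be a connected compact polyhedron with universal cover $\widetilde P$. Each of the following conditions implies that $P$ is contractible.
\begin{enumerate}
\item The group $\pi_1(P)$ is finite and $\widetilde P$ is contractible.
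\item For every prime $p$, the total homology $H_*(\Omega P;\F_p)$ is finite-dimensional.
\end{enumerate}
\end{lemma}
\begin{proof}
Under (1) we have $1=\chi(\widetilde P)=|\pi_1(P)|\,\chi(P)$, so $P=\widetilde P$.

Assume (2). From $H_0$ we see that $\pi_1(P)$ is finite, so $\widetilde P$ is a compact polyhedron. The space $\Omega\widetilde P$ is a component of $\Omega P$. Let $a$ and $b$ be the top degrees in which $\widetilde P$ and $\Omega\widetilde P$ have non-zero homology with coefficients in $\F_p$. In the Serre spectral sequence of the path fibration, the non-zero term $E^2_{a,b}$ survives. The path space is contractible, so $a=0$. As this holds for all $p$, the simply connected polyhedron $\widetilde P$ is acyclic, hence contractible. Now (1) applies.
\end{proof}

If an absorbing map were a fibration, its fibre would be a compact polyhedron equivalent to $\Omega P$, and we would be done. In general the fibres change from one simplex of $P$ to another. However, by lifting a small push from a face into a simplex, we obtain a self-map of the cube that erases the difference between the two fibres. Applying such self-maps infinitely often gives a fibration in the limit. This use of a mapping telescope is modelled on the proof of the group-completion theorem by McDuff and Segal \cite{McDS}.

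\begin{theorem}\label{t:contractible}
Let $P\seq\R^m$ be a compact polyhedron and let $\theta\colon I^n\to P$ be a piecewise linear absorbing map. Then $P$ is contractible, and for every $\eps>0$ there is a continuous $g\colon P\to I^n$ with $|\theta g(y)-y|\leq2\eps$ for all $y\in P$.
\end{theorem}
\begin{proof}
Since it absorbs the constant maps, $\theta$ is surjective. In particular $P$ is connected. Triangulate $I^n$ and $P$ so that $\theta$ is simplicial and the simplices of $P$ have diameter less than $\eps$ \cite[Chapter~2]{RS}. Below, $s,t,u$ range over the non-empty simplices of $P$, and $\hat s$ is the barycentre of $s$. For a vertex $v$, we write $y_v$ for the corresponding barycentric coordinate of $y$. For $0\leq\delta<1/(\dim P+1)$ put
\[
V_s(\delta)\df\{y\in P\mid y_v>\delta\text{ for all vertices $v$ of $s$}\},\qquad X_s(\delta)\df\theta^{-1}(V_s(\delta)),
\]
and let $F_s\df\theta^{-1}(\hat s)$. The sets $X_v(\delta)$, for $v$ a vertex, form an open cover of $I^n$. Their non-empty intersections are the sets $X_s(\delta)$.

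\smallskip\noindent\textbf{Claim 1.} If $W\seq V_s(0)$ is star-shaped about $\hat s$, then $\theta^{-1}(W)$ deformation retracts onto $F_s$. In particular, this holds for $X_s(\delta)$.
\smallskip

Let $x\in\theta^{-1}(W)$ have barycentric coordinates $x_w$, and put $y\df\theta(x)$. Define a point $x'$ in the same simplex as $x$ by
\[
x'_w\df\hat s_{\theta(w)}\,x_w/y_{\theta(w)}\quad\text{if $\theta(w)$ is a vertex of $s$},\qquad x'_w\df0\quad\text{otherwise.}
\]
Then $x'$ depends continuously on $x$, lies in $F_s$, and equals $x$ when $x\in F_s$. The segment $[x,x']$ is mapped onto $[y,\hat s]\seq W$. The straight-line homotopy proves the claim.

\smallskip\noindent\textbf{Claim 2.} Let $\delta>0$ and let $t$ be a proper face of $s$. There are $\delta'\in(0,\delta)$ and a continuous $\alpha\colon I^n\to I^n$ with the following properties.
\begin{enumerate}[(a)]
\item $\alpha(X_u(\delta))\seq X_u(\delta')$ for all $u$.
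\item For every $j\geq0$ and every map $f\colon(I^j,\partial I^j)\to(X_t(\delta),X_s(\delta))$, the composite $\alpha f$ is homotopic, as a map into the pair $(X_t(\delta'),X_s(\delta'))$, to a map with image in $X_s(\delta')$.
\end{enumerate}
\smallskip

Let $W$ be the segment $[\hat t,\hat s]$, and let $\rho$ retract a neighbourhood of $P$ in $\R^m$ onto $P$. For small $\lambda>0$, the map
\[
\varphi\colon P\to P,\qquad\varphi(y)\df\rho\big(y+\lambda(\hat s-\hat t)\big),
\]
changes each barycentric coordinate by less than $\delta/4$, and sends $W$ into the relative interior of $s$. Since $\theta$ is absorbing, there is $\alpha$ with $\theta\alpha$ as close to $\varphi\theta$ as we wish. We can thus ensure that the barycentric coordinates of $\theta\alpha(x)$ and $\theta(x)$ always differ by less than $\delta/2$, and that $\alpha(\theta^{-1}(W))\seq X_s(0)$. By compactness, $\alpha(\theta^{-1}(W))\seq X_s(\delta')$ for some $\delta'\in(0,\delta/2)$. Then (a) holds.

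We have $W\seq V_t(\delta)$. By Claim~1, the inclusions $F_s\seq X_s(\delta)$ and $\theta^{-1}(W)\seq X_t(\delta)$ are homotopy equivalences. Given $f$, first deform $f|_{\partial I^j}$ into $F_s$ within $X_s(\delta)$. Then, keeping the boundary fixed, deform $f$ into $\theta^{-1}(W)$ within $X_t(\delta)$. Composing with $\alpha$ gives (b), and the claim is proved.

\smallskip
Apply Claim~2 repeatedly, treating each pair $(t,s)$ infinitely often. (If there is no such pair, $P$ is a point and there is nothing to prove.) We obtain $\delta_0>\delta_1>\cdots>0$ and maps $\alpha_0,\alpha_1,\dots$. Let $Y_s$ be the mapping telescope of
\[
X_s(\delta_0)\xrightarrow{\ \alpha_0\ }X_s(\delta_1)\xrightarrow{\ \alpha_1\ }X_s(\delta_2)\longrightarrow\cdots.
\]
When $t$ is a face of $s$ we have an inclusion $Y_s\to Y_t$, and these inclusions form a diagram over the poset of simplices. A compact subset of a telescope lies in a finite stage. So, by (b), each $Y_s\to Y_t$ is a weak equivalence. It is a homotopy equivalence, because these spaces have the homotopy type of CW complexes.

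We now use two standard facts. First, a paracompact space is homotopy equivalent, by the natural projection, to the homotopy colimit of the non-empty finite intersections of an open cover \cite[Proposition~4G.2]{Hat}. So $\hocolim_sX_s(\delta_i)$ is contractible for each $i$. The telescope of these spaces is $\hocolim_sY_s$, which is therefore contractible too.

Second, if all maps in a diagram are homotopy equivalences, the projection from its homotopy colimit to the nerve of the index category is a quasi-fibration \cite[\S1, the lemma preceding Theorem~B]{Qui}. Here the nerve is the barycentric subdivision of $P$. Hence $Y_s$ is weakly equivalent to the homotopy fibre of a map from a contractible space to $P$, that is, to $\Omega P$. By Claim~1,
\[
H_j(\Omega P;\F_p)\cong\varinjlim_iH_j(X_s(\delta_i);\F_p),\qquad H_j(X_s(\delta_i);\F_p)\cong H_j(F_s;\F_p).
\]
So $\dim H_j(\Omega P;\F_p)\leq\dim H_j(F_s;\F_p)$ for all $j$. As $F_s$ is a compact polyhedron, Lemma~\ref{l:serre} shows that $P$ is contractible.

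Each $Y_s$ is now known to be weakly contractible. Thus any map from a sphere to $X_s(\delta_i)$ becomes null-homotopic at a later stage. We construct $g$ over the skeleta of the barycentric subdivision of $P$. We require that, for some $i$, each simplex with vertices $\hat s_0,\dots,\hat s_j$, where $s_0\subset\dots\subset s_j$, be sent into $X_{s_0}(\delta_i)$. Send $\hat s$ to any point of $F_s$. If $g$ is defined on the $(j-1)$-skeleton, it maps the boundary of such a $j$-simplex into $X_{s_0}(\delta_i)$. After composing $g$ with finitely many of $\alpha_i,\alpha_{i+1},\dots$, we can extend it over all the $j$-simplices. In the end, if $y$ lies in a simplex as above, both $y$ and $\theta g(y)$ belong to $V_{s_0}(0)$. This set has diameter at most $2\eps$.
\end{proof}

\section{Unifiers with finite fibres}\label{s:finite-fibres}

When $n\leq\dim P$, there may be maximal unifiers that are not degenerate, and the shearing lemma does not apply to them. We show that they cannot cover $U_n(P)$ unless $P$ is contractible. Say that $P$ has the \word{Borsuk--Ulam property in dimension $n$} if every continuous map $S^n\to P$ identifies some pair of antipodal points. By the Borsuk--Ulam theorem, every subset of $\R^n$ has this property \cite{Mat}. It implies $\dim P\leq n$, since $S^n$ embeds in an $(n+1)$-simplex.

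\begin{lemma}\label{l:transplant}
Let $P\seq I^m$ be exact, let $y\in P$ be rational, and let $f\colon I^j\to P$ be continuous and equal to $y$ on $\partial I^j$. For every $\eps>0$ there are a $\Z$-map $\tau\colon I^j\to P$ and an affine embedding $e\colon I^j\to I^j$ such that $\tau e$ is homotopic to $f$ relative to $\partial I^j$, and $|\tau e-f|<\eps$.
\end{lemma}
\begin{proof}
Let $q>D(P,\eps)$ be a multiple of $\den(y)$. Let $e$ map $I^j$ onto $Q'\df[\frac1{3q},\frac1{2q}]^j$, and put $Q\df[\frac1{4q},\frac1q]^j$. All rational points of $Q$ have denominator at least $q$. The constant $y$ is a $\Z$-map on $\partial Q'$: on the facet $x_i=\frac1{2q}$ it equals $2qx_iy$, and similarly on the others.

Let $p\in P$ be an integer point. Using a path from $y$ to $p$, extend $fe^{-1}$ to a continuous map $I^j\to P$ that equals $p$ outside the interior of $Q$. Apply Lemma~\ref{l:approx-P}, with $A$ the union of $\partial Q'$ and the complement of the interior of $Q$.
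\end{proof}

\begin{lemma}\label{l:light}
Let $n\geq2$ and let $P\seq I^m$ be exact. If the non-degenerate elements cover $U_n(P)$, then $P$ is contractible and has the Borsuk--Ulam property in dimension $n$.
\end{lemma}
\begin{proof}
For $1\leq j\leq n$, every $\Z$-map $\tau\colon I^j\to P$ factors as $\theta\alpha$, where $\alpha\colon I^j\to I^n$ is a $\Z$-map and $\theta\colon I^n\to P$ has finite fibres. (Add unused variables to $\tau$.) Consequently,
\begin{equation}\label{eq:light}
\text{$\alpha$ is constant on each connected set on which $\tau$ is constant.}
\end{equation}

Suppose that $f\colon S^n\to P$ satisfies $|f(x)-f(-x)|>2\eps$ for all $x$. Identify $S^n$ with $I^n/\partial I^n$. After a small translation followed by a neighbourhood retraction onto $P$, we may assume that $f$ sends the base point to a rational point. Take $\tau$ and $e$ from Lemma~\ref{l:transplant}, and factor $\tau=\theta\alpha$. As $\partial I^n$ is connected, \eqref{eq:light} shows that $\alpha e$ induces a map $S^n\to\R^n$. This map identifies two antipodal points. So does $\tau e$, although it is within $\eps$ of $f$. This contradiction proves the Borsuk--Ulam property. In particular, $\dim P\leq n$.

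Let $p\in P$ be an integer point and let $2\leq j\leq n$. By Lemma~\ref{l:transplant}, each element of $\pi_j(P,p)$ is represented by a map $\tau e=\theta\alpha e$. By \eqref{eq:light}, $\alpha e$ is constant on $\partial I^j$. So the element comes from $\pi_j(I^n)$, and is trivial. Thus the universal cover of $P$ is $n$-connected and has dimension at most $n$. It is therefore contractible.

By Lemma~\ref{l:serre}, it remains to show that $\pi_1(P,p)$ is finite. Suppose that it has distinct elements $g_0,\dots,g_N$, where $N\df2^n$. Choose disjoint closed rational intervals $Q_1<\dots<Q_N$ in $(0,1/D(P,1))$. By Lemma~\ref{l:approx-P} there is a $\Z$-map $\tau\colon I\to P$ that represents $g_{i-1}^{-1}g_i$ on $Q_i$ and equals $p$ on the complementary intervals $J_0<\dots<J_N$. Factor $\tau=\theta\alpha$. By \eqref{eq:light}, $\alpha$ is constant on each $J_i$. Since $J_i$ contains points with coprime denominators, this constant is an integer point. The cube has only $N$ integer points, so $\alpha(J_i)=\alpha(J_{i'})$ for some $i<i'$. Between these intervals $\alpha$ traces a loop in $I^n$. Hence $g_i^{-1}g_{i'}=1$, a contradiction.
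\end{proof}

\begin{theorem}\label{t:necessary}
Let $n\geq2$ and let $P\seq I^m$ be exact. If $U_n(P)$ is not nullary, then $P$ is contractible and has the Borsuk--Ulam property in dimension $n$.
\end{theorem}
\begin{proof}
The maximal elements cover $U_n(P)$. If none of them is degenerate, apply Lemma~\ref{l:light}. Otherwise one of them, $\theta$, is absorbing by Theorem~\ref{t:absorbing}, and $P$ is contractible by Theorem~\ref{t:contractible}. Let $f\colon S^n\to P$ be continuous, and take $g$ as in that theorem. Then $gf(x)=gf(-x)$ for some $x$, so $|f(x)-f(-x)|\leq4\eps$. As $\eps$ is arbitrary and $S^n$ is compact, $f$ identifies two antipodal points.
\end{proof}

\section{Finite covering sets}\label{s:finite}

We turn to contractible components when $n$ may be smaller than $m$. There need not be a most general unifier. For example, if $P$ has more than $2^n$ integer points, no single element of $U_n(P)$ lies above all the constant maps. We shall see that, if $n$ is large compared with $\dim P$, only finitely many points of the cube cause trouble of this kind.

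The main case is that of a large box. We fix a linear map that stretches a small region $R$ of the cube over the box. Any unifier can be lifted into $R$, except near the points of small denominator. At those points there are finitely many possible values. For each choice of values we add thin tubes, which lead from $R$ to suitable points of the same denominators.

\begin{proposition}\label{p:box}
Let $k,M\geq1$ be integers and let $n\geq k+2$. There are finitely many $\Z$-maps $\Theta\colon I^n\to\R^k$ such that every $\Z$-map $\tau\colon I^n\to[0,M]^k$ has the form $\Theta\alpha$, for one of these maps $\Theta$ and some $\Z$-map $\alpha\colon I^n\to I^n$.
\end{proposition}
\begin{proof}
Put $l\df n-k\geq2$. Call a pair of affine maps $\R^n\to\R^k$ and $\R^n\to\R^l$ \word{unimodular} if together they form a $\Z$-homeomorphism of $\R^n$.

\smallskip\noindent\textbf{Step 1: the region $R$.}
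Let $\kappa\df M+3$ and consider the unimodular pair
\[
L(x)\df(2\kappa x_i+x_{i+1}-\kappa)_{1\leq i\leq k},\qquad u(x)\df(x_1,x_{k+2},\dots,x_n).
\]
If $L(x)\in[-1,M+1]^k$ and $x_{k+1}\in I$, then, successively, $x_k,\dots,x_1\in(0,1)$. Choose $q_0\geq2$ such that $(q+1)^{n-1}\geq(Mq+1)^k$ for all $q>q_0$. Let $J\seq(0,1/q_0)$ be a closed rational interval of positive length. The parallelepiped
\[
R\df\{x\in\R^n\mid L(x)\in[-1,M+1]^k\text{ and }x_{k+1},\dots,x_n\in J\}
\]
lies in the interior of $I^n$. For $y\in[0,M]^k$, let $z(y)$ be the point of $L^{-1}(y)$ whose last $l$ coordinates all equal the midpoint of $J$. It is an interior point of $R$. So there is $\eta>0$ such that
\begin{equation}\label{eq:band}
L(x)=y\in[0,M]^k\ \text{ and }\ |u(x)-u(z(y))|\leq\eta\quad\Longrightarrow\quad x\in R.
\end{equation}
Fix an integer $D>2/\eta$, and let $A$ be the set of points of $I^n$ of denominator less than $D$. By Lemma~\ref{l:standard}(3), there are finitely many possibilities for $\mu\df\tau|_A$. We fix one of them and construct a map $\Theta$ that works for all $\tau$ with this restriction.

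\smallskip\noindent\textbf{Step 2: the end points of the tubes.}
We choose for each $a\in A$ a point $c(a)\in I^n$ with $\den(c(a))=\den(a)$ and last coordinate outside $J$, in such a way that $c(a)=c(a')$ implies $\mu(a)=\mu(a')$.

If $\den(a)\leq q_0$, take $c(a)\df a$. On the points of denominator $q>q_0$, the map $\mu$ takes at most $(Mq+1)^k$ values. Assign distinct points to these values, among the $(q+1)^{n-1}$ points of denominator $q$ with last coordinate $1-1/q$. Let $C$ be the set of points so chosen, and put $y_c\df\mu(a)$ for $c=c(a)$. Note that $\den(y_c)$ divides $\den(c)$.

\smallskip\noindent\textbf{Step 3: the tubes.}
Let $c\in C$ have denominator $q$. There is a unimodular pair $(L,u_c)$ with $\den(u_c(c))=q$. To see this, note that $q$ and the entries of $qL(c)$ and $qu(c)$ have no common divisor. Let $g$ be the greatest common divisor of the entries of $qL(c)$. By the Chinese remainder theorem, for some integer $t$ the number $qu(c)_1+tg$ is divisible by no prime that divides $q$ but not $g$. We obtain $u_c$ by adding the corresponding integer combination of the coordinates of $L$ to the first coordinate of $u$.

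By Lemma~\ref{l:standard}(3), there is an affine map $G_c\colon\R^l\to\R^k$ with integer coefficients such that $G_c(u_c(c))=L(c)-y_c$. We are free to add any matrix in $q\Z^{k\times l}$ to its linear part, adjusting the constant term.

We now choose paths $\gamma_c=[c,c_1]\cup[c_1,c_2]\cup[c_2,c_3]$ with the following properties.
\begin{enumerate}[(i)]
\item The paths are pairwise disjoint, $\gamma_c\setminus\{c\}$ lies in the interior of $I^n$, and $\gamma_c\cap R=\{c_3\}$.
\item The map $u_c$ is injective on $\gamma_c$, and the only rational point of $u_c(\gamma_c)$ is $u_c(c)$.
\item The map $L-y_c$ equals $G_cu_c$ on $[c,c_1]$ and vanishes on $[c_2,c_3]$.
\end{enumerate}
First choose distinct points $c_3\in L^{-1}(y_c)$, one for each $c$. The last coordinate of $c_3$ is the end of $J$ nearest to the last coordinate of $c$, and its coordinates $x_{k+1},\dots,x_{n-1}$ are irrational and lie in $J$. Then $u_c(c_3)$ is not rational. Let $H_c$ be the part of the interior of $I^n$ that lies strictly on the same side as $c$ of the hyperplane $x_n=(c_3)_n$.

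Since $n\geq3$ and $l\geq2$, we can choose the points $c_1\in H_c$ one after another, each outside a null set, so that:
\begin{itemize}
\item the paths $[c,c_1]\cup[c_1,c_3]$ are pairwise disjoint;
\item the points $u_c(c)$, $u_c(c_1)$, $u_c(c_3)$ are not collinear;
\item the point $u_c(c_1)$ is on no line that joins $u_c(c)$ to another rational point;
\item the coordinates of $u_c(c_1)-u_c(c)$ are linearly independent over $\Q$.
\end{itemize}
Next take $c_2\in H_c\cap L^{-1}(y_c)$ close to $c_3$ and outside a null set of this fibre. Then (i), (ii) and the second half of (iii) hold. By the linear independence, the possible values of $G_c(u_c(c_1))$ are dense in $\R^k$. So, for a suitable $G_c$, a small move of $c_1$ that keeps $u_c(c_1)$ fixed gives the first half of (iii) as well.

Take disjoint small rational cubes $A_1$ and $A_2$, with $u_c(c)$ and $u_c(c_3)$ in their respective interiors, that meet $u_c(\gamma_c)$ only in the images of the first and of the third segment. By (ii), (iii) and the Tietze theorem, there is a continuous $f\colon\R^l\to\R^k$ with
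\[
f=G_c\text{ on }A_1,\qquad f=0\text{ on }A_2,\qquad fu_c=L-y_c\text{ on }\gamma_c.
\]
By (ii), the arc $u_c(\gamma_c)$ has rational polyhedral neighbourhoods $K\supseteq A_1\cup A_2$ in which the least denominator outside $A_1\cup A_2$ is arbitrarily large. Lemma~\ref{l:approx} then gives a $\Z$-map $F_c\colon K\to\R^k$ that agrees with $f$ on $A_1\cup A_2$ and is as close to $f$ as we wish. Define a $\Z$-map
\[
h_c\colon\R^k\times K\to\R^n,\qquad h_c(y,v)\df(L,u_c)^{-1}(y+F_c(v),v),
\]
and replace each point $x\in\gamma_c$ by $h_c(y_c,u_c(x))$. This changes $\gamma_c$ arbitrarily little, and not at all on fixed portions at its two ends. So (i) still holds.

Choose pairwise disjoint rational polyhedral neighbourhoods $N_c$ of the new paths in $\R^n$, with $u_c(N_c)\seq K$ and $u_c(N_c\cap R)\seq A_2$. The formulas
\[
\Theta\df L\ \text{ on }R,\qquad\Theta\df L-F_cu_c\ \text{ on }N_c
\]
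are compatible. Extend them to a $\Z$-map $\Theta$ on the rest of $I^n$. By construction,
\begin{equation}\label{eq:tube}
\Theta(h_c(y,v))=y\quad\text{whenever }h_c(y,v)\in N_c.
\end{equation}

\smallskip\noindent\textbf{Step 4: the lift near $A$.}
Let $\tau|_A=\mu$. Fix $a\in A$, put $c\df c(a)$, and consider the $\Z$-map $r(x)\df\den(a)\,|x-a|$. Choose a ball about $c$ contained in the interior of $N_c\cap u_c^{-1}(A_1)$. On this ball, $\Theta$ equals the affine map $\Theta_c\df L-G_cu_c$. The kernel of the linear part of $\Theta_c$ is a rational subspace containing $c_1-c$. So it contains an integer vector $w$ that points from $c$ into the interior of $I^n$. Fix a rational $\lambda>0$ such that $c+\lambda w$ is interior both to the ball and to $I^n$.

Let $c_4\neq c_3$ be a point of $[c_3,z(y_c)]$ close to $c_3$. There is a path $t\mapsto h_c(y_c,p(t))$, for $t\in I$, from $c+\lambda w$ to $c_4$ in the interior of $N_c\cap I^n$. It goes straight to a point of $\gamma_c$ near $c$, follows $\gamma_c$ to $c_3$, and goes straight to $c_4$. The segment $[c_4,z(y_c)]$ lies in the interior of $R$.

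The pair $(\Theta_c,u_c)$ is unimodular. Let $\alpha_0\colon I^n\to\R^n$ be a $\Z$-map such that $\Theta_c\alpha_0=\tau$ and $u_c\alpha_0$ is an affine map sending $a$ to $u_c(c)$. Then $\alpha_0(a)=c$. For a large integer $\nu$, define
\[
\alpha(x)\df\alpha_0(x)+\nu r(x)w\qquad\text{for }x\in I^n\text{ with }r(x)\leq\lambda/\nu.
\]
Since $\alpha_0$ is Lipschitz, $\alpha(x)=c+\nu r(x)(w+O(1/\nu))$. By convexity, for large $\nu$ this point lies both in $I^n$ and in the ball. Hence $\Theta\alpha=\Theta_c\alpha=\tau$ on this set.

For $i=1,2$, consider the shell
\[
S_i\df\{x\in I^n\mid i\lambda/\nu\leq r(x)\leq(i+1)\lambda/\nu\}.
\]
As $\nu\to\infty$, the least denominator in $S_1\cup S_2$ tends to infinity, and $\tau$ tends uniformly to $y_c$ there. On the inner boundary $r=\lambda/\nu$ of $S_1$, the map $\alpha$ tends uniformly to $c+\lambda w$. By the Tietze theorem and Lemma~\ref{l:approx}, we can extend $u_c\alpha$ from this boundary to a $\Z$-map $v$ on $S_1$ such that
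\[
v(x)-p(\nu r(x)/\lambda-1)\longrightarrow0\quad\text{uniformly as }\nu\to\infty.
\]
Put $\alpha\df h_c(\tau,v)$ on $S_1$. This agrees with the previous definition on the inner boundary. For large $\nu$ its values lie in $N_c\cap I^n$, and $\Theta\alpha=\tau$ by \eqref{eq:tube}.

On the outer boundary of $S_1$, the map $\alpha$ tends uniformly to $c_4$. We extend it over $S_2$ in the same way, using $(L,u_c)^{-1}$ in place of $h_c$ and following the segment $[c_4,z(y_c)]$. For large $\nu$ the values on $S_2$ lie in $R$, and on the outer boundary of $S_2$ we have
\begin{equation}\label{eq:outer}
L\alpha=\tau\qquad\text{and}\qquad|u\alpha-uz\tau|\leq\eta/2.
\end{equation}

\smallskip\noindent\textbf{Step 5: the lift elsewhere.}
Carry out Step~4 for every $a\in A$, with pairwise disjoint neighbourhoods. Let $K_0$ be the closure of the rest of $I^n$. Its rational points have denominator at least $D$. By \eqref{eq:outer} and the Tietze theorem, $u\alpha$ extends from the outer boundaries to a continuous map on $K_0$ within $\eta/2$ of $uz\tau$. Since $1/D<\eta/2$, Lemma~\ref{l:approx} gives an extension $v$ that is a $\Z$-map and is within $\eta$ of $uz\tau$. Put $\alpha\df(L,u)^{-1}(\tau,v)$ on $K_0$. By \eqref{eq:band} its values lie in $R$, so $\Theta\alpha=L\alpha=\tau$.
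\end{proof}

To reduce to a box we adapt an argument of Beynon \cite{BeyB}.

\begin{lemma}\label{l:embed}
If a rational polyhedron $P$ embeds piecewise linearly in $\R^e$, it is $\Z$-homeomorphic to a rational polyhedron in $\R^{e+1}$.
\end{lemma}
\begin{proof}
Every triangulation of $P$ is isomorphic to a rational one \cite[Theorem~1]{BeyA}, and the vertices of a simplicial complex in $\R^e$ can be moved slightly to rational points. So there are a rational triangulation $\Delta$ of $P$ and an isomorphic rational complex $\Delta'$ in $\R^e$.

Any rational complex can be made regular by stellar subdivisions at rational points \cite[Theorem~VI.8.5]{Ewa}. Do this to $\Delta$, and copy each subdivision on $\Delta'$ at a rational point of the corresponding open simplex. Then do it to $\Delta'$. This time, copy each subdivision on $\Delta$ at the point $x$ for which $\widetilde x$ is the sum of the vectors $\widetilde v$ over the vertices of the corresponding simplex. Such subdivisions preserve regularity. We end with two regular complexes and an isomorphism $v\mapsto v'$ between them.

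Put $\iota(v)\df\widetilde{v'}/\den(v)\in\Q^{e+1}$ and extend affinely over simplices. Radial projection to the hyperplane $x_{e+1}=1$ carries the image simplices bijectively onto those of $\Delta'$, so $\iota$ is injective. Moreover, $\widetilde{\iota(v)}=(\widetilde{v'},\den(v))$. Hence the image simplices are regular and $\den(\iota(v))=\den(v)$. By Lemma~\ref{l:standard}(2), both $\iota$ and its inverse are $\Z$-maps.
\end{proof}

\begin{theorem}\label{t:sufficient}
Let $P\seq I^m$ be exact and contractible, and suppose that it embeds piecewise linearly in $\R^e$. For every $n\geq e+3$, the set $U_n(P)$ is unitary or finitary.
\end{theorem}
\begin{proof}
Put $k\df e+1$. By Lemma~\ref{l:embed} and an integer translation, there is a $\Z$-homeomorphism $\iota$ from $P$ onto a polyhedron in some box $[0,M]^k$. Extend $\iota^{-1}$ to a $\Z$-map $\R^k\to I^m$, using Lemma~\ref{l:standard}(2) and truncation. Composing with the retraction of Theorem~\ref{t:cabrer}, we get a $\Z$-map $\pi\colon\R^k\to P$ such that $\pi\iota$ is the identity. If $\tau\in U_n(P)$, then $\iota\tau=\Theta\alpha$ for one of the maps $\Theta$ of Proposition~\ref{p:box}, and so $\tau=\pi\Theta\alpha$. Thus the finitely many maps $\pi\Theta$ cover $U_n(P)$.
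\end{proof}

\begin{remark}\label{r:embedding}
Theorem~\ref{t:sufficient} has an approximate converse. Let $P$ be exact, let $n\geq2$ exceed $\dim P$, and suppose that $U_n(P)$ has even one maximal element. By Theorems~\ref{t:absorbing} and~\ref{t:contractible}, $P$ is contractible and admits continuous maps to $\R^n$ whose fibres have arbitrarily small diameter. In particular, for $n\geq2$ the problem \eqref{eq:square} has no maximal unifier at all.
\end{remark}

\section{The classification and its limits}\label{s:classification}

\begin{mtheorem}[Main Result]
Consider a solvable problem in $m$ variables, with exact components $P_1,\dots,P_r$ of largest dimension $d$, and allow at most $n\geq2$ variables in the solutions.
\begin{enumerate}
\item If some $P_i$ is not contractible, or if $n<d$, the problem is nullary.
\item If every $P_i$ is contractible and $n\geq m$, there are exactly $r$ maximal unifiers up to equivalence, and every unifier is an instance of one of them.
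\item If every $P_i$ is contractible and $n\geq2d+4$, the problem is unitary or finitary.
\end{enumerate}
\end{mtheorem}
\begin{proof}
By Lemma~\ref{l:components}, we may treat each $U_n(P_i)$ separately. Part (1) follows from Theorem~\ref{t:necessary}.

For (2), let $\pi_i\colon I^m\to P_i$ be the retraction of Theorem~\ref{t:cabrer}. Every $\Z$-map $\tau$ from a cube to $P_i$ satisfies $\tau=\pi_i\tau$. Hence $\pi_i$, with $n-m$ unused variables added, is a greatest element of $U_n(P_i)$.

For (3), each $P_i$ embeds piecewise linearly in $\R^{2d+1}$ by general position, and Theorem~\ref{t:sufficient} applies.
\end{proof}

\begin{corollary}\label{c:never-better}
For $n\geq2$, the type of a solvable problem in $n$ variables is never better than its unrestricted type. The two are equal if the problem has at most $n$ variables.
\end{corollary}
\begin{proof}
Suppose that some $P_i$ is not contractible. A maximal unrestricted unifier into $P_i$ would become degenerate after adding unused variables, contrary to Theorems~\ref{t:absorbing} and~\ref{t:contractible}. So both types are nullary. If all $P_i$ are contractible, the $r$ retractions $\pi_i$ are incomparable and cover the unrestricted unifiers. In $n$ variables any covering set has at least $r$ elements, and $r$ suffice when $n\geq m$.
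\end{proof}

By part (1), even the empty problem in $m$ variables, whose polyhedron is $I^m$, is nullary for $2\leq n<m$. The next example shows that about $2d$ variables may be needed. The map used in it is a form of the van Kampen--Flores obstruction \cite[Chapter~5]{Mat}.

\begin{example}\label{e:triods}
Let $T\seq I^2$ be the union of the three segments from $(0,0)$ to the other vertices. The polyhedron $T^d\seq I^{2d}$ is exact and contractible, of dimension $d$. Its problem is unitary for $n\geq2d$. We show that it is nullary for $2\leq n<2d$.

Take three linear forms on $\R^2$ that have sum zero and vanish simultaneously only at the origin. For $z$ in the unit disc, let $f(z)$ be the point on the $i$th leg of $T$, where the $i$th form is largest at $z$, whose distance from $(0,0)$ is a small fixed multiple of the gap between the two largest values. This defines a continuous map. If $f(z)=f(-z)$, then both gaps vanish, because no form is both strictly largest and strictly smallest. The three values then coincide, so $z=0$.

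Hence $(z_1,\dots,z_d)\mapsto(f(z_1),\dots,f(z_d))$ separates antipodal points of $S^{2d-1}$, and so of $S^n\seq S^{2d-1}$. Now apply Theorem~\ref{t:necessary}.
\end{example}

Finally, in the cells marked $*$ the type is not determined by the topology of the components.

\begin{example}\label{e:interval}
An edge of $I^4$ is $\Z$-homeomorphic to $[0,1]$, and its problem is unitary for all $n\geq1$. A simple path of eight edges of $I^4$ is $\Z$-homeomorphic to $[0,8]$, and its problem is unitary for $n\geq4$. For $n=3$ it is finitary, by Proposition~\ref{p:box} and because $[0,8]$ has more integer points than $I^3$. We show that for $n=2$ no finite set covers its unifiers.

Let $A\df\{0,\frac12,1\}^2$. Label the four corners with $5,6,7,8$ and the other five points of $A$ with $0,1,2,3,4$. For a rational $t\in(4,5)$, choose an interior point $z$ of the square whose denominator is a multiple of $\den(t)$ and that lies on no line through two points of $A$. Triangulate $I^2$ by regular simplices so that the nine segments $[z,a]$, for $a\in A$, are subcomplexes. Send $z$ to $t$, the other vertices on $[z,a]$ to the label of $a$, and all remaining vertices to $0$. This defines $\tau_t\in U_2([0,8])$.

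Suppose that $\tau_t=\theta\alpha$. Then $\alpha$ maps $A$ injectively into itself and corners to corners. So it permutes the corners, and it permutes the other five points. It follows that $(0,0)$ and $(1,1)$ are joined by a path on which $\theta\geq t$, while $(\frac12,0)$ and $(0,\frac12)$ are joined by a path on which $\theta\leq t$. Any two paths in the square with these end points meet. Hence no $\theta$ lies above both $\tau_t$ and $\tau_{t'}$ when $t\neq t'$.

Thus the problem is infinitary or nullary in two variables. We leave open which of the two it is.
\end{example}

\end{document}
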